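\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vb}{\vec{b}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calB}{\mathcal{B}}
\DeclareMathOperator{\supp}{supp}

\title[Optimal rate in the incompressible limit]{Porous Medium Equation with a Drift:\\ Optimal Rate in the Incompressible Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the order of convergence, as $m\to\infty$, of the porous medium equation with a drift and a source to its Hele-Shaw limit. In the compressive case the density and the pressure converge in $L^1$ at the rate $m^{-1}\log m$, which is optimal for the density. The advancing free boundaries converge at the same rate in the mean. For an arbitrary smooth drift, the potential of the density converges uniformly at the rate $m^{-1+o(1)}$.
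\end{abstract}

\maketitle

\section{Introduction}

We study the equation
\begin{equation}\label{main}
\partial_t\varrho=\Delta\varrho^m+\nabla\cdot(\varrho\,\vb)+\varrho f(x,t,u),\qquad u=\frac{m}{m-1}\varrho^{m-1},
\end{equation}
in $\R^d\times(0,T]$, with $\varrho(\cdot,0)=\varrho_0$ and $m\ge3$. Its solution is denoted by $(\varrho_m,u_m)$. As $m\to\infty$ the diffusion turns into a hard constraint, and the solutions approach the solution $(\varrho_\infty,u_\infty)$ of the Hele-Shaw problem
\begin{equation}\label{HS}
\partial_t\varrho=\Delta u+\nabla\cdot(\varrho\,\vb)+\varrho f(x,t,u),\qquad 0\le\varrho\le1,\quad u\ge0,\quad u(1-\varrho)=0 .
\end{equation}
This is the congested crowd model of \cite{MRS} when $f=0$, and the tumor growth model of \cite{PQV} when $\vb=0$.

Our question is how fast the convergence is. In the saturated zone $\varrho_m\approx1+\frac1m\log u_m$, which suggests an error of order $1/m$. To our knowledge, the existing estimates with a drift or a growth term give at best $m^{-1/2}$, and the optimal rate has been an open problem.

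The pressure $u$ solves
\begin{equation}\label{pressure}
D_tu=(m-1)u\,(\Delta u+F)+|\nabla u|^2,\qquad D_t:=\partial_t-\vb\cdot\nabla,\quad F:=\nabla\cdot\vb+f .
\end{equation}
Here $D_t$ is the derivative along the \emph{streamlines} $X(y,t)$, given by $\partial_tX=-\vb(X,t)$ and $X(y,0)=y$. Our standing assumptions are:
\begin{equation}\label{H}
\begin{gathered}
\vb,\,f\text{ are smooth},\qquad D\vb\text{ and }f_0:=f(\cdot,\cdot,0)\text{ are bounded},\qquad \partial_uf\le0,\\
0\le\varrho_0\le1,\qquad \supp\varrho_0\text{ is compact}.
\end{gathered}
\end{equation}
We call the problem \emph{compressive} if, for some $\sigma>0$,
\begin{equation}\label{C}
\Sigma:=F-u\,\partial_uf\ge\sigma\qquad\text{for all }(x,t,u).
\end{equation}
This condition is taken from \cite{TZ}. It holds for $\vb=\nabla\Phi$, $f=0$ with $\inf\Delta\Phi>0$. It also holds for $\vb=0$, $f=G(u)$ with $G$ concave, non-increasing and $G(0)>0$.

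\medskip
\textbf{Literature}
\medskip

For $\vb=0$ and $f=0$ the limit is the mesa problem, which Caffarelli and Friedman \cite{CFmesa} reduced to an obstacle problem by integrating in time. With a drift or a growth term, convergence is proved in \cite{PQV,AKY,KPW,DS}; see \cite{PQV,DS} for uniqueness in \eqref{HS}.

The first rate with a drift, $m^{-1/24}$ in the Wasserstein distance $W_2$, is due to Alexander, Kim and Yao \cite{AKY}. David, D\k{e}biec and Perthame \cite{DDP} obtained $m^{-1/2}$ in $\dot H^{-1}$ and, for $BV$ solutions, $m^{-1/4}$ in $L^{4/3}$. David, M\'esz\'aros and Santambrogio \cite{DMS} obtained $m^{-1/2}$ in $W_2$, globally in time for confining potentials. Tong and Zhang \cite{TZ} proved that the free boundaries converge in the Hausdorff distance, without a rate. See \cite{CKM} for recent work on the geometry of the limit flow.

Our starting point is the work of Kim and Zhang \cite{KZ} on free boundary regularity for a fixed $m$. They bound $\Delta u$ from below by a barrier that contains $u$ itself, which makes $u$ almost monotone along streamlines. They then turn monotonicity into non-degeneracy by comparing $u$ with its convolution over balls of variable radius, a device that goes back to \cite{Caf,CJK}. We use these two steps to control the dependence of the solution on $m$.

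\medskip
\textbf{Discussion of main results and difficulties}
\medskip

Set $\eps_m:=m^{-1}\log m$.

\begin{theorem}\label{thm1}
Assume \eqref{C} and $\varrho_0\in BV$. Then
\[
\sup_{0\le t\le T}\|\varrho_m(t)-\varrho_\infty(t)\|_{L^1(\R^d)}+\|u_m-u_\infty\|_{L^1(\R^d\times(0,T))}\le C\eps_m .
\]
The constant depends on $\varrho_0$ only through its total variation and a ball containing its support.
\end{theorem}

The graphs of the two pressure laws are within $O(\eps_m)$ of each other, but their difference enters the equation under the derivative $D_t$. An energy estimate, which controls the square of the error by this difference, loses a square root. We instead treat the term as a source. Its mass is $1/m$ times the total variation of $\log u$ along streamlines, cut off at a polynomially small level. Almost monotonicity bounds this variation by $C\log m$.

Next we turn to the free boundaries. For $y\notin\supp\varrho_0$ define the arrival time
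\[
S_m(y):=\min\big\{T,\ \inf\{t>0:\ u_m(X(y,t),t)>0\}\big\}.
\]
Outside the transported initial support, the free boundary is the graph of $S_m$ in the coordinates $(y,t)$.

\begin{theorem}\label{thm2}
Assume \eqref{C} and $\varrho_0\in BV$, and let $\calB$ be a closed ball disjoint from $\supp\varrho_0$. Then the functions $S_m$ are Lipschitz in $\calB$ uniformly in $m$, and
\begin{equation}\label{nondeg}
u_m(X(y,t),t)\ge c\,(t-S_m(y))\qquad\text{for }y\in\calB,\ S_m(y)<t\le T,
\end{equation}
with $c>0$ independent of $m$. They converge to a function $S_\infty$ for which $\varrho_\infty(X(y,t),t)=\mathbf 1_{\{t>S_\infty(y)\}}$ a.e., and
\[
\|S_m-S_\infty\|_{L^1(\calB)}\le C\eps_m,\qquad \|S_m-S_\infty\|_{L^\infty(\calB)}\le C\eps_m^{1/(d+1)} .
\]
\end{theorem}

No geometric condition is imposed, so fronts may collide and holes may close.

Without \eqref{C} the saturated zone can recede and the monotonicity is lost. A different argument shows that the order is still one in a weak norm. Let $B$ be the large ball fixed in Lemma \ref{bounds}, and let $\Delta_B^{-1}$ be the inverse of the Dirichlet Laplacian in $B$.

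\begin{theorem}\label{thm3}
Let $f=f(x,t)$, with no sign condition on $F$. For every $\varsigma>0$,
\[
\sup_{0\le t\le T}\|\Delta_B^{-1}(\varrho_m-\varrho_\infty)(t)\|_{L^\infty(B)}\le C_\varsigma m^{-1+\varsigma}.
\]
If $\varrho_0\in BV$, then uniformly in $t$ the error $\varrho_m-\varrho_\infty$ is $O(m^{-1/3+\varsigma})$ in $L^1$ and $O(m^{-2/3+\varsigma})$ in $H^{-1}$. If \eqref{C} holds as well, it is $O(m^{-1+\varsigma})$ in $H^{-1}$.
\end{theorem}

The difficulty here is that the commutator of the drift with $\Delta$ is a singular integral, which is unbounded on $L^1$. We expand in powers of this commutator and play an $L^1$ bound against an $H^{-1}$ bound.

Finally, the rates for the density are optimal.

\begin{theorem}\label{thm4}
{\rm(a)} There are a compressive problem with $\varrho_0\in BV$ and a test function $\phi\in C_c^\infty(\R^d)$ such that $\liminf_{m\to\infty}m\sup_t|\int(\varrho_m-\varrho_\infty)(t)\,\phi|>0$.

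{\rm(b)} Let $d=1$, $\vb=0$, $f=1$ and $T=1$. For each large $m$ there is $\varrho_0$, supported in $[0,3]$ and of total variation at most $4$, with $\sup_t\|\varrho_m-\varrho_\infty\|_{L^1}\ge\eps_m/4$.
\end{theorem}

We do not claim that the exponent $1/(d+1)$ in Theorem \ref{thm2} is optimal, and we do not determine the best $L^1$ rate when \eqref{C} fails. Our constants depend on $T$, and we do not treat nonlocal drifts.

\section{Preliminaries}

\noindent$\circ$ \textbf{Notations.}
\begin{itemize}
\item Constants $C$ depend on $d$, $T$, $\vb$, $f$, $\sigma$ and $\varrho_0$, and in Section \ref{s5} on $\calB$. They never depend on $m$.
\item $k:=m-1$, $P_m:=\varrho_m^m$, $q:=\Delta u+F$ and $s\vee s':=\max\{s,s'\}$.
\item $F_x$, $F_t$ and $f_u$ are partial derivatives in the variables $(x,t,u)$.
\item $\chi_\eta$ is an even mollifier supported in the ball of radius $\eta$.
\end{itemize}

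\medskip
\noindent$\circ$ \textbf{Solutions and smooth approximations.}
\medskip

We use the standard theory of bounded weak solutions \cite{V,DiB}. They exist, satisfy the comparison principle, and depend continuously on the data in $L^1$. For $t>0$ they obey interior H\"older estimates, and they are smooth where positive. Our barriers are positive parts of functions that are smooth near their positivity set. For such barriers it suffices to check the inequality in \eqref{pressure} on that set; see \cite[Section 2]{KZ}.

\begin{lemma}\label{bounds}
There are $R$ and $M\ge3$ such that, for all $m\ge3$ and $t\le T$,
\begin{equation}\label{unif}
\supp\varrho_m(t)\subset B_{R-3},\qquad u_m,P_m\le M,\qquad |u_m-P_m|+|1-\varrho_m|u_m\le C/m .
\end{equation}
If $\varrho_0\in BV$, the total variation of $\varrho_m(t)$ is at most $C$.
\end{lemma}

The proof is in Appendix \ref{appA}. We write $B:=B_R$.

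Because of \eqref{unif} we may change the coefficients outside $B_{R-2}$. Take cutoffs $\zeta_1,\zeta_2\in C_c^\infty(B)$ with $\zeta_2=1$ on $B_{R-2}$ and $\zeta_1=1$ near $\supp\zeta_2$. Replace $\vb$ by $\zeta_1\vb$ and $f$ by $\zeta_2f+(1-\zeta_2)\Lambda$. For a large constant $\Lambda$ this preserves \eqref{C}, and we can regard \eqref{main} as an equation on a large torus.

There the data $\varrho_0*\chi_\eta+\eta$ produce positive classical solutions, which we call \emph{smooth approximations}. For fixed $m$ they converge to $\varrho_m$ as $\eta\to0$, uniformly away from $t=0$. Their maximum grows at most like $e^{Ct}$, so their pressure is at most $M+1$ for small $\eta$. The same construction can be started at any positive time.

We will compare $\varrho_m$ with $\varrho_{m'}$ for all $m'>m$. This shows that the family is Cauchy, and the theorems follow as $m'\to\infty$. Uniqueness for \eqref{HS} is used only to identify the explicit limits in Section \ref{s7}.

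\section{Regularity of the pressure}

The first estimate is the barrier argument of \cite[Theorem 3.1]{KZ}, in the form uniform in $m$ found in \cite{TZ}. We include the proof because we also need it from a positive initial time.

\begin{proposition}\label{AB}
Assume \eqref{C}. There is $A_0$ with the following property. Let $u\le M+1$ be a positive classical solution on the torus for $t_1\le t\le T$, and let $kq\ge-1/\tau$ at $t=t_1$ for some $\tau>0$. Then
\[
kq\ge-A_0-(t-t_1+\tau)^{-1}.
\]
Consequently $k(\Delta u_m+F)\ge-A_0-1/t$ in the sense of distributions for each $t>0$, and
\begin{equation}\label{mono}
D_t\log u_m\ge-A_0-1/t\qquad\text{in }\{u_m>0\}.
\end{equation}
Moreover $te^{A_0t}u_m(X(y,t),t)$ is non-decreasing in $t$.
\end{proposition}

\begin{proof}
Let $\mathcal L:=D_t-ku\Delta-2m\nabla u\cdot\nabla$. We have
\begin{equation}\label{comm}
D_t\Delta u=\Delta D_tu+2D\vb:D^2u+\Delta\vb\cdot\nabla u .
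\end{equation}
Together with \eqref{pressure} and $f_u\le0$ this gives
\begin{align*}
\mathcal Lq&=kq(q-\Sigma)+2|D^2u|^2+2D\vb:D^2u+\nabla u\cdot(\Delta\vb-2F_x)-f_u|\nabla u|^2+F_t-\vb\cdot F_x\\
&\ge kq(q-\Sigma)-|\nabla u|^2-C .
\end{align*}
Put $s:=t-t_1+\tau$ and $w:=(u-A_0-1/s)/k$, with $A_0>M+1$. Since $\mathcal Lu=kuF-(2m-1)|\nabla u|^2$,
\[
\mathcal Lw\le C-|\nabla u|^2+1/(ks^2).
\]
Initially $q>w$. At a first contact point $\mathcal Lq\le\mathcal Lw$, while
\[
kq(q-\Sigma)\ge 1/(ks^2)+\sigma(A_0-M-1).
\]
These are incompatible for large $A_0$. The remaining claims follow from \eqref{pressure} by applying this bound to the smooth approximations and passing to the limit.
\end{proof}

\begin{lemma}\label{TV}
Assume \eqref{C}. For $\delta,\tau\in(0,1)$ with $\tau<T$,
\[
\int_\tau^T\!\!\int_{\R^d}|D_t\log(P_m\vee\delta)|\,dx\,dt\le C\big(1+|\log\delta|+|\log\tau|\big).
\]
\end{lemma}

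\begin{proof}
The function $\log(P_m\vee\delta)$ is locally Lipschitz for $t>0$ and takes values in $[\log\delta,\log M]$. By \eqref{mono}, its derivative along a streamline is at least $-2(A_0+1/t)$. Its variation along the streamline is therefore at most $\log(M/\delta)+4\int_\tau^T(A_0+1/t)\,dt$. Only streamlines starting in a fixed bounded set contribute, and the Jacobian of the flow is bounded.
\end{proof}

The next lemma is a version of \cite[Lemma 4.1]{KZ} that is uniform in $m$.

\begin{lemma}\label{empty}
There is $c_0>0$ such that the following holds. Let $x(t)$ be a streamline, $0<r\le1$ and $I=[t_0,t_0+\tau]\subset[0,T]$. Suppose that $u_m(\cdot,t_0)=0$ in $B_r(x(t_0))$, that $u_m(\cdot,t)\le\lambda$ in $B_r(x(t))$ for $t\in I$, and that
\[
(\lambda+r^2)\,\tau\le c_0r^2 .
\]
Then $u_m(\cdot,t)=0$ in $B_{r/4}(x(t))$ for $t\in I$.
\end{lemma}

\begin{proof}
In the tube $\{|x-x(t)|\le r,\ t\in I\}$ consider
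\[
w:=\Lambda\Big(\kappa(t)^{-d}-\frac{r^d}{|x-x(t)|^{d}}\Big)_+,\qquad \kappa(t):=\frac12-\frac{t-t_0}{4\tau},\quad \Lambda:=C_1(\lambda+r^2).
\]
Where $w>0$ we have $\Delta w\le-\Lambda/r^2$, so $\Delta w+F\le0$ for $C_1$ large. There we also have $D_tw\ge\Lambda/\tau-C\Lambda$ and $|\nabla w|^2\le C\Lambda^2/r^2$. Hence $w$ is a supersolution of \eqref{pressure} for every $m$ if $c_0$ is small. Since $w\ge\lambda$ on the lateral boundary, $u_m\le w$.
\end{proof}

\section{Monotonicity Implies First Order Convergence}\label{s4}

In this section and in Section \ref{s6} we multiply $\vb$ and $f_0$ by a cutoff in $C_c^\infty(B)$ that equals $1$ on $B_{R-2}$. Fix $m'>m$ and set
\[
\nu:=\varrho_m-\varrho_{m'},\qquad V:=P_m-P_{m'},\qquad \delta:=m^{-d-4},
\]
\[
\gamma:=(P_{m'}\vee\delta)^{1/m}-(P_{m'}\vee\delta)^{1/m'} .
\]
The function $\gamma$ measures the gap between the two pressure laws. By \eqref{unif},
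\begin{equation}\label{gamma}
|\gamma|\le C\eps_m,\qquad |D_t\gamma|\le \frac Cm\,|D_t\log(P_{m'}\vee\delta)| .
\end{equation}
Lemmas \ref{linear} and \ref{dual} do not use \eqref{C}.

\begin{lemma}\label{linear}
There are smooth functions $a,c$ on $\overline B\times[0,T]$, with $\delta\le a\le Cm$ and $0\le c\le C$, such that
\begin{gather*}
V=a(\nu-\gamma)+E_1,\qquad \|E_1\|_{L^2(B\times(0,T))}\le C\delta,\\
\partial_t\nu=\Delta V+\nabla\cdot(\nu\vb)+f_0\nu-cV+E_2,\qquad\|E_2\|_{L^1(B\times(0,T))}\le C/m .
\end{gather*}
If $f$ does not depend on $u$, then $c=E_2=0$.
\end{lemma}

\begin{proof}
Let $\hat\varrho:=\varrho_{m'}+\gamma$. Where $P_{m'}\ge\delta$ we have $\hat\varrho^{\,m}=P_{m'}$, and elsewhere $\hat\varrho\le\delta^{1/m}$. Thus $|\hat\varrho_+^{\,m}-P_{m'}|\le\delta$ everywhere. By the mean value theorem,
\[
\varrho_m^m-\hat\varrho_+^{\,m}=a_0(\nu-\gamma)\qquad\text{with }0\le a_0\le Cm .
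\]
Choose a smooth $a\in[\delta,Cm]$ with $\|a-a_0\|_{L^2}\le C\delta$. This gives the first identity.

By \eqref{unif}, for both exponents,
\[
\varrho f(x,t,u)=\varrho f_0+f(x,t,P)-f_0+O(1/m).
\]
Moreover $f(x,t,P_m)-f(x,t,P_{m'})=-\tilde cV$ with $0\le\tilde c\le C$. Choose a smooth $c\in[0,C]$ with $\|c-\tilde c\|_{L^1}\le1/m$. This gives the second identity.
\end{proof}

We now use the duality method, as in the uniqueness proof of \cite{PQV}. Fix $t_*\le T$ and $\xi\in C_c^\infty(B\times(0,t_*))$. Let $\psi$ solve the backward problem
\begin{equation}\label{psi}
\left\{\begin{aligned}
&D_t\psi+f_0\psi+a\Theta=0,\qquad\Theta:=\Delta\psi-c\psi+\xi,\\
&\psi=0\ \text{ on }\partial B,\qquad\psi(\cdot,t_*)=\psi_* .
\end{aligned}\right.
\end{equation}
We take either $\psi_*\in C_c^\infty(B)$ or, when $c=0$, $\psi_*\in\Delta_B^{-1}C_c^\infty(B)$. In both cases $\psi$ is smooth. Below, $\iint$ is the integral over $B\times(0,t_*)$.

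\begin{lemma}\label{dual}
We have
\begin{gather}
\int\nu(t_*)\psi_*+\iint V\xi=\iint\big(E_1\Theta-a\gamma\Theta+E_2\psi\big),\label{identity}\\
\|\psi\|_\infty\le C(\|\psi_*\|_\infty+\|\xi\|_\infty),\qquad
\iint a\Theta^2\le C\|\nabla\psi_*\|_2^2+Cm\|c\psi-\xi\|_\infty^2.\label{energy}
\end{gather}
\end{lemma}

\begin{proof}
Test the equation for $\nu$ with $\psi$. Since $\nu(0)=0$,
\[
\int\nu(t_*)\psi_*=\iint\big(-a\nu\Theta+V(\Theta-\xi)+E_2\psi\big).
\]
As $V-a\nu=E_1-a\gamma$, this is \eqref{identity}.

Let $\omega:=1+R^2-|x|^2$, so that $\omega\ge1$ and $\Delta\omega\le-1$ in $B$. For large $K$, the function $(\|\psi_*\|_\infty+\|\xi\|_\infty)e^{K(t_*-t)}\omega$ is a barrier for $\pm\psi$. This gives the first bound in \eqref{energy}.

For the second, multiply \eqref{psi} by $\Delta\psi=\Theta+c\psi-\xi$. After integration by parts, the terms with $\vb$ and $f_0$ are $O(\|\nabla\psi\|_2^2)$. Hence
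\[
-\frac{d}{dt}\|\nabla\psi\|_2^2+\int a\Theta^2\le C\|\nabla\psi\|_2^2+\int a(c\psi-\xi)^2,
\]
and Gronwall's lemma applies.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm1}.}
Take $|\xi|\le1$ and $\psi_*:=(\operatorname{sgn}\nu(t_*))*\chi_{1/m}$. The $BV$ bound in Lemma \ref{bounds} gives
\[
\int\nu(t_*)\psi_*\ge\|\nu(t_*)\|_1-C/m .
\]
By \eqref{energy}, $|\psi|\le C$ and $\iint a\Theta^2\le Cm^2$. Since $a\ge\delta$,
\[
\iint\big(|E_1\Theta|+|E_2\psi|\big)\le C\delta\cdot\delta^{-1/2}m+C/m\le C/m .
\]

It remains to bound $\iint a\gamma\Theta$. Let $\tau:=m^{-5}$. By the Cauchy--Schwarz inequality, the times $t<\tau$ contribute at most $C(\tau m)^{1/2}m=C/m$. For $\tau<t<t_*$ we use $-a\Theta=D_t\psi+f_0\psi$ and move $D_t$ onto $\gamma$:
\[
\Big|\int_\tau^{t_*}\!\!\int_B a\gamma\Theta\Big|\le C\|\psi\|_\infty\Big(\|\gamma\|_\infty+\int_\tau^{T}\!\!\int_B|D_t\gamma|\Big)\le C\eps_m .
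\]
The last step follows from \eqref{gamma} and from Lemma \ref{TV} applied with the exponent $m'$.

Taking the supremum over $\xi$ in \eqref{identity}, we obtain
\begin{equation}\label{cauchy}
\|\varrho_m(t_*)-\varrho_{m'}(t_*)\|_1+\iint|P_m-P_{m'}|\le C\eps_m .
\end{equation}
By \eqref{unif} we may replace $P$ by $u$. Now let $m'\to\infty$. \hfill$\Box$

\section{Non-degeneracy and Convergence of Free Boundaries}\label{s5}

The density $\varrho_m$ could be positive but small on a large set, so Theorem \ref{thm1} alone does not locate the free boundary. We exclude this by a non-degeneracy estimate that is uniform in $m$.

The argument is an infinitesimal form of the comparison in \cite[Section 5]{KZ}. The quantity $\varphi|\nabla u|$ is the first variation of a convolution of $u$ over balls of radius proportional to $\varphi$, and we dominate it by a shift along streamlines. For fixed $m$ and $\vb=0$, related gradient estimates by the maximum principle appear in \cite{LWZ}.

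Assume \eqref{C}. Fix closed concentric balls $\calB\Subset\calB'\Subset\calB''$ disjoint from $\supp\varrho_0$, and enlarge $R$ so that their streamlines stay in $B_{R-3}$. By Lemma \ref{empty} with $\lambda=M$, there is $t_1>0$, independent of $m$, such that $u_m(\cdot,t)=0$ near $X(\calB'',t)$ for $t\le t_1$.

\begin{proposition}\label{cone}
There are $A$ and $L$, independent of $m$, such that $v(y,t):=e^{2At}u_m(X(y,t),t)$ satisfies
\[
v(y',t')\ge v(y,t)\qquad\text{whenever }y,y'\in\calB',\quad t\ge t_1,\quad t+L|y-y'|\le t'\le T .
\]
\end{proposition}

\begin{proof}
Let $u$ be the smooth approximation that starts at time $t_1$ from the pressure $u_m(\cdot,t_1)*\chi_\eta+\eta$. For small $\eta$, the function $u(\cdot,t_1)$ is constant on $X(\calB'',t_1)$. By Proposition \ref{AB} and the uniform continuity of $u_m(\cdot,t_1)$, it also satisfies $kq\ge-A_0-1/t_1-1$. Using Proposition \ref{AB} again, we get $kq\ge-A$ on $[t_1,T]$ for every sufficiently large $A$, independent of $m$. Therefore $Z:=D_tu+2Au$ satisfies
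\begin{equation}\label{Z}
Z\ge|\nabla u|^2+Au>0,\qquad |D_tu|\le Z,\qquad ku|\Delta u|\le2Z+Cku .
\end{equation}
In this proof $C$ does not depend on $A$ or on the constant $K$ below.

The linearization of \eqref{pressure} is
\[
\calM w:=D_tw-ku\Delta w-2\nabla u\cdot\nabla w-k(q+uf_u)w .
\]
Differentiating \eqref{pressure} and using \eqref{comm}, we find
\begin{align*}
\calM u&=ku\Sigma-D_tu,\\
\calM\,\partial_iu&=kuF_{x_i}+\partial_i\vb\cdot\nabla u,\\
\calM D_tu&=ku\big(2D\vb:D^2u+\Delta\vb\cdot\nabla u+F_t-\vb\cdot F_x\big)+2\nabla u\cdot D\vb\,\nabla u .
\end{align*}
Where $\nabla u\ne0$, set $H^2:=|D^2u|^2-|D^2u\,\nabla u|^2/|\nabla u|^2$. Then $|D^2u|\le C(H+|\Delta u|)$, and so
\begin{equation}\label{hess}
ku|D^2u|\le C(kuH+ku+Z),\qquad \calM|\nabla u|\le-\frac{kuH^2}{|\nabla u|}+Cku+C|\nabla u| .
\end{equation}

Choose a smooth $\varphi$ with $0\le\varphi\le1$ and $D_t\varphi=0$, such that $\varphi(\cdot,0)$ equals $1$ on $\calB'$ and is supported in $\calB''$. Let $g:=e^{K(t-t_1)}$. We claim that
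\[
W:=\varphi|\nabla u|-gZ<0 .
\]
This holds at $t=t_1$. If it fails, then at a first zero of $W$ we have $\nabla u\ne0$ and $\calM W\ge0$. At that point $\varphi|\nabla u|=gZ\ge g|\nabla u|^2$, so
\[
|\nabla u|\le1,\qquad \varphi/|\nabla u|\ge g\ge1 .
\]
Using these bounds with \eqref{Z} and \eqref{hess}, we get
\begin{align*}
\calM(\varphi|\nabla u|)&=\varphi\calM|\nabla u|-|\nabla u|\big(ku\Delta\varphi+2\nabla u\cdot\nabla\varphi\big)-2ku\nabla\varphi\cdot\nabla|\nabla u|\\
&\le g\big[-kuH^2+C(kuH+ku+Z)\big],\\
\calM(gZ)&\ge g\big[(K-2A)Z+2A\sigma ku-C(kuH+ku+Z)\big].
\end{align*}
Hence
\[
\calM W\le g\big[ku\,(-H^2+CH+C-2A\sigma)+(C+2A-K)Z\big].
\]
The right side is negative if we choose first $A$ and then $K$ large. This proves the claim.

In the coordinates $(y,t)$, the claim says that $e^{2At}u(X(y,t),t)$ satisfies $|\nabla_y(\cdot)|\le L\,\partial_t(\cdot)$ on $\calB'\times[t_1,T]$. Integrate along segments and let $\eta\to0$.
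\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm2}.}
Positivity persists along streamlines by Proposition \ref{AB}, and $u_m$ vanishes along those from $\calB'$ up to time $t_1$. Proposition \ref{cone} then gives $S_m(y')\le S_m(y)+L|y-y'|$ in $\calB'$.

To prove \eqref{nondeg}, let $y\in\calB$ and $t_0:=S_m(y)<t\le T$. Put $r:=c_1(t-t_0)$, with $c_1$ so small that
\[
B_r(y)\subset\calB',\qquad Lr\le t_1,\qquad 2Lr\le t-t_0 .
\]
Since $S_m\ge t_0-Lr$ in $B_r(y)$, the pressure vanishes on $X(B_r(y),t_0-Lr)$ at time $t_0-Lr$. The flow is bi-Lipschitz, so $X(B_r(y),s)$ contains the ball of radius $c_2r$ around $X(y,s)$ for every $s$.

Let $\lambda$ be the maximum of $u_m$ on these balls for $|s-t_0|\le Lr$. Since $u_m(X(y,t_0+Lr),t_0+Lr)>0$, Lemma \ref{empty} forces
\[
2Lr\,(\lambda+c_2^2r^2)>c_0c_2^2r^2 .
\]
If $c_1$ is small, this gives $\lambda\ge cr$. Thus $v(y',s)\ge cr$ for some $|y'-y|\le r$ and $t_1\le s\le t_0+Lr$. Proposition \ref{cone} yields $v(y,t)\ge cr$, which is \eqref{nondeg}.

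Along the streamline from $y$, the density vanishes for $t<S_m(y)$. For $t>S_m(y)$, \eqref{nondeg} and $u_m\le M$ give
\[
|\varrho_m-1|\le\frac Cm\big(1+|\log(t-S_m(y))|\big).
\]
Consequently
\[
\int_0^T\big|\varrho_m(X(y,t),t)-\mathbf 1_{\{t>S_m(y)\}}\big|\,dt\le C/m .
\]
With \eqref{cauchy} this shows that $\|S_m-S_{m'}\|_{L^1(\calB)}\le C\eps_m$ for $m'>m$, and it identifies $\varrho_\infty$. The uniform bound follows by interpolating with the Lipschitz bound. \hfill$\Box$

\section{General Drifts}\label{s6}

Now $f=f_0$, and \eqref{C} is not assumed. We can no longer move $D_t$ onto $\gamma$. Instead we bound $a\Theta$ in $L^1$.

\begin{proposition}\label{L1dual}
Let $\psi$ solve \eqref{psi} with $c=\xi=0$, where $a$ is smooth and $\delta\le a\le Cm$. Suppose that $\Delta\psi_*\in C_c^\infty(B)$, $\|\Delta\psi_*\|_1\le1$ and $\|\nabla\psi_*\|_2\le Cm^{d/2}$. Then for every $\varsigma>0$,
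\[
\iint a|\Delta\psi|\le C_\varsigma m^\varsigma .
\]
\end{proposition}

We reverse time, $s:=t_*-t$, and write $\|z\|_{-1}:=\|\nabla\Delta_B^{-1}z\|_2$. The function $\theta:=\Delta\psi$ solves
\begin{equation}\label{z}
\partial_sz=\Delta(az)-\vb\cdot\nabla z+h,\qquad z=0\ \text{ on }\partial B,
\end{equation}
with $z(0)=\Delta\psi_*$ and $h=\mathcal R\theta$. Here
\[
\mathcal Rz:=\Delta\big(f_0\zeta-\vb\cdot\nabla\zeta\big)+\vb\cdot\nabla\Delta\zeta,\qquad\zeta:=\Delta_B^{-1}z .
\]
The third derivatives cancel, so $\mathcal Rz$ is a second order operator with coefficients in $C_c^\infty(B)$, applied to $\zeta$. For $\Lambda>0$ define
\[
\mathcal X(z):=\iint e^{-\Lambda s}(\Lambda+a)|z|,\qquad
\mathcal Y(z)^2:=\int_0^{t_*}e^{-2\Lambda s}\Big(\Lambda\|z\|_{-1}^2+\int_Baz^2\Big)ds .
\]

\begin{lemma}\label{lin}
There are $\Lambda_0$ and $C$, independent of $a$, such that for $\Lambda\ge\Lambda_0$ smooth solutions of \eqref{z} satisfy
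\begin{align}
\mathcal X(z)&\le C\|z(0)\|_1+C\iint e^{-\Lambda s}|h|,\label{X}\\
\mathcal Y(z)^2&\le C\|z(0)\|_{-1}^2+\frac C\Lambda\int_0^{t_*} e^{-2\Lambda s}\|h\|_{-1}^2\,ds .\label{Y}
\end{align}
Moreover, with $\ell:=\log m$,
\begin{equation}\label{R}
\|\mathcal Rz\|_{-1}\le C\|z\|_{-1},\qquad \|\mathcal Rz\|_1\le C\ell\,\big(\|z\|_1+m^{-d-3}\|z\|_2\big).
\end{equation}
\end{lemma}

The proof is in Appendix \ref{appB}. The second bound in \eqref{R} is the logarithmic interpolation familiar from Yudovich's work \cite{Yu}. Used alone, it would lose a factor $m^{CT}$ through Gronwall's lemma. The first bound lets us stop the iteration after $o(\ell)$ steps.

\begin{proof}[Proof of Proposition \ref{L1dual}]
Take $\Lambda:=\varsigma\ell/(2T)$. We may assume that $m$ is large, since otherwise \eqref{energy} suffices. Let $\theta_0$ solve \eqref{z} with $z(0)=\Delta\psi_*$ and $h=0$. For $n\ge1$, let $\theta_n$ solve it with $z(0)=0$ and $h=\mathcal R\theta_{n-1}$.

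By \eqref{Y} and \eqref{R}, a solution with zero initial value and $h=\mathcal Rz'$ satisfies $\mathcal Y(z)\le(C/\Lambda)\mathcal Y(z')$. Hence
\[
\mathcal Y(\theta_n)\le Cm^{d/2},\qquad \mathcal Y(\theta)\le Cm^{d/2},
\]
where for $\theta$ we absorbed the term containing $\mathcal R\theta$. The remainder $\theta^N:=\theta-\sum_{n\le N}\theta_n$ has zero initial value and solves \eqref{z} with $h=\mathcal R\theta^{N-1}$, where $\theta^{-1}:=\theta$. Since $a\le Cm$,
\[
\iint e^{-\Lambda s}a|\theta^N|\le C\sqrt m\,\mathcal Y(\theta^N)\le Cm^{(d+1)/2}(C/\Lambda)^{N+1}.
\]
For $N:=\lceil(d+1)\ell/\log\ell\rceil$ and large $m$, the right side is at most $1$.

For the first $N$ terms we use \eqref{X}. We have $\mathcal X(\theta_0)\le C$. By \eqref{R} and $a\ge\delta=m^{-d-4}$,
\[
\mathcal X(\theta_n)\le C\ell\Big(\frac{\mathcal X(\theta_{n-1})}{\Lambda}+m^{-d-3}\delta^{-1/2}\,\mathcal Y(\theta_{n-1})\Big)\le C_\varsigma\big(\mathcal X(\theta_{n-1})+1\big).
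\]
Therefore $\sum_{n\le N}\mathcal X(\theta_n)\le C_\varsigma^{N+1}$, with a larger $C_\varsigma$. This is $m^{o(1)}$, because $N=o(\ell)$. Removing the weight costs a factor $e^{\Lambda T}=m^{\varsigma/2}$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm3}.}
Let $U:=\Delta_B^{-1}\nu(t_*)$. As $\nu$ is bounded, $|\nabla U|\le C$. In particular $|U|\le C/m$ within distance $2/m$ of $\partial B$.

For any other $x_0\in B$, take $\psi_*:=\Delta_B^{-1}\chi_{1/m}(\cdot-x_0)$ and $\xi=0$. Then $\|\nabla\psi_*\|_2\le Cm^{d/2}$ and $\int\nu(t_*)\psi_*=U(x_0)+O(1/m)$. By \eqref{identity}, \eqref{energy}, \eqref{gamma} and Proposition \ref{L1dual},
\[
|U(x_0)|\le \frac Cm+C\delta\cdot\delta^{-1/2}m^{d/2}+C\eps_m\iint a|\Delta\psi|\le C_\varsigma m^{-1+2\varsigma}.
\]
Since $\varsigma$ is arbitrary, the first claim follows as $m'\to\infty$.

If $\varrho_0\in BV$, then for $0<\eta<1$,
\[
\|\nu\|_1\le\|\nu-\nu*\chi_\eta\|_1+\|\nu*\chi_\eta\|_1\le C\eta+C\eta^{-2}\|U\|_\infty .
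\]
Optimizing in $\eta$ gives the $L^1$ rate. The two $H^{-1}$ rates follow from $\|\nu\|_{-1}^2\le\|U\|_\infty\|\nu\|_1$, together with this rate or with \eqref{cauchy}. \hfill$\Box$

\section{Discussion of optimality}\label{s7}

\noindent\textbf{Proof of Theorem \ref{thm4}.}
(a) Take $\vb=x$, $f=0$ and $\varrho_0=\mathbf 1_{B_1}$. Then \eqref{C} holds, and the limit is stationary:
\[
\varrho_\infty=\mathbf 1_{B_1},\qquad u_\infty=\tfrac12(1-|x|^2)_+ .
\]
Let $\phi\in C_c^\infty(B_1)$ be non-negative and not identically zero. By concavity, $\varrho_m=P_m^{1/m}\le1+(P_m-1)/m$. Using Theorem \ref{thm1} and \eqref{unif},
\[
m\int_0^T\!\!\int(\varrho_\infty-\varrho_m)\phi\ \ge\int_0^T\!\!\int(1-P_m)\phi\ \longrightarrow\int_0^T\!\!\int(1-u_\infty)\phi>0 .
\]

(b) Let $n:=\lfloor\sqrt m\rfloor$ and $\eta:=1/n$. Divide $[0,2+\eta]$ into $2n+1$ intervals of length $\eta$. Let $J$ be the union of the second, fourth, and so on, so that $|J|=1$. Put $\varrho_0=1$ on $J$, $\varrho_0=1-\eta$ on the rest of $[0,2+\eta]$, and $\varrho_0=0$ elsewhere. The total variation of $\varrho_0$ is at most $4$.

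For $t\le\eta/4$ the solution of \eqref{HS} is explicit. Each component of $J$ grows into a concentric saturated interval of length
\[
\lambda(t)=\frac{\eta^2}{e^{-t}-1+\eta}\le\frac43\eta .
\]
These intervals are disjoint, and on each of them $-u_\infty''=1$ with zero boundary values. Elsewhere $\varrho_\infty=e^t\varrho_0<1$ and $u_\infty=0$. Indeed, the jump condition at the endpoints reads $(1-e^t(1-\eta))\lambda'=\lambda$, and it is satisfied.

Thus $\varrho_\infty=1$ and $u_\infty\le\eta^2$ on $J\times(0,\eta/4)$. By Theorem \ref{thm1} and \eqref{unif}, the mean of $P_m$ over this set is at most $\eta^2+C\eps_m/\eta\le m^{-1/3}$ for large $m$. By Jensen's inequality, the mean of $\varrho_m$ is at most $m^{-1/(3m)}\le1-\eps_m/4$. \hfill$\Box$

\appendix

\section{Proof of Lemma \ref{bounds}}\label{appA}

Let $w:=K(r(t)^2-|x|^2)_+$, where $K\ge1$ and $2dK\ge\sup(\nabla\cdot\vb+f_0)$. Then $\Delta w+F\le0$ in $\{w>0\}$. Since $\vb$ grows at most linearly, $D_tw\ge|\nabla w|^2$ there if $r'=C(1+r)$ with $C$ large. For large $r(0)$ we have $w(\cdot,0)\ge2\ge u_m(\cdot,0)$ on $\supp\varrho_0$. Comparison bounds the support and $u_m$, and hence $P_m$.

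It follows that $\varrho_m\le1+C/m$. We also have $(1-s)s^{m-1}\le1/m$ on $[0,1]$, and $P_m=\frac{m-1}{m}\varrho_mu_m$. These facts give the last estimate in \eqref{unif}.

For the $BV$ bound, differentiate the equation for a smooth approximation in $x_i$, multiply by $\operatorname{sgn}\partial_i\varrho$ and integrate over the torus. The diffusion term is non-positive by Kato's inequality. So is the term $\varrho f_u\,\partial_iu\operatorname{sgn}\partial_i\varrho$. Hence
\[
\frac d{dt}\sum_i\int|\partial_i\varrho|\le C\int(|\nabla\varrho|+\varrho),
\]
and Gronwall's lemma applies. \hfill$\Box$

\section{Proof of Lemma \ref{lin}}\label{appB}

By Kato's inequality,
\[
\partial_s|z|\le\Delta(a|z|)-\vb\cdot\nabla|z|+|h| .
\]
Multiply by $\omega=1+R^2-|x|^2$ and integrate. The boundary term has a favorable sign, because $a|z|$ is non-negative and vanishes on $\partial B$. We obtain
\[
\frac d{ds}\int|z|\omega+\int a|z|\le C\int(|z|+|h|).
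\]
Integrating against $e^{-\Lambda s}$ gives \eqref{X}.

Next multiply \eqref{z} by $-\zeta=-\Delta_B^{-1}z$. Since $\vb$ has compact support in $B$,
\[
\int\zeta\,\vb\cdot\nabla\Delta\zeta=-\int\Delta\zeta\,\big(\vb\cdot\nabla\zeta+\zeta\,\nabla\cdot\vb\big)=O(\|\nabla\zeta\|_2^2).
\]
Therefore
\[
\frac12\frac d{ds}\|z\|_{-1}^2+\int az^2\le\Big(C+\frac\Lambda4\Big)\|z\|_{-1}^2+\frac1\Lambda\|h\|_{-1}^2 .
\]
Integrating against $e^{-2\Lambda s}$ gives \eqref{Y}.

The first bound in \eqref{R} follows from one integration by parts. For the second, we use the Calder\'on--Zygmund inequality, whose constant is at most $C/(p-1)$ for $1<p\le2$ \cite[Chapter II]{St}. The difference between $\zeta$ and the Newtonian potential of $z$ is harmonic in $B$, and on compact subsets its $C^2$ norm is at most $C\|z\|_1$. With $p:=1+1/\ell$ and $\vartheta:=2(1-1/p)\le2/\ell$, we get
\[
\|\mathcal Rz\|_1\le C\ell\|z\|_p\le C\ell\,m^{(d+3)\vartheta}\,\|z\|_1^{1-\vartheta}\big(m^{-d-3}\|z\|_2\big)^{\vartheta}.
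\]
Since $m^{(d+3)\vartheta}\le e^{2(d+3)}$, Young's inequality finishes the proof. \hfill$\Box$

\end{document}
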